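\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{problem}[lemma]{Problem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{problem*}{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\val}{\mathsf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oR}{\overline{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}

\title[Prescribed lengths over Krull and Noetherian domains]{Integer-valued polynomials with prescribed lengths of factorizations: a classification for subsets of Krull domains and for Noetherian domains}
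\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Mathematics subject classification.} primary 13A05, 13F20; secondary 13F05, 13B22, 20M13}
\thanks{\textit{Key words.} integer-valued polynomials on subsets, sets of lengths, Krull domains, Noetherian domains, Henselian rings}

\begin{document}

\begin{abstract}
Let $S$ be a subset of a domain $D$ with quotient field $K$, and let $\Int(S,D)=\{f\in K[X]\mid f(S)\subseteq D\}$. We ask when, for all $1<n_1\le\ldots\le n_k$, some element of $\Int(S,D)$ has exactly $k$ essentially different factorizations, of lengths $n_1,\ldots,n_k$. We answer this for every Krull domain and every subset with at least two elements, without any assumption on the residue fields. Over a discrete valuation domain, such a ring either is a polynomial ring or has this property, and $\Int(S,\Z)$ has it if and only if $|S|\ge2$. We also determine all Noetherian domains $D$, of any dimension, for which every finite non-empty set of integers $>1$ is a set of lengths in $\Int(D)$.
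\end{abstract}

\maketitle

\section{Introduction}

The failure of unique factorization in an integral domain is commonly measured by the number and the lengths of the factorizations of its elements. In a Krull domain these are governed by the divisor class group. If that group is finite, sets of lengths are severely restricted, see Geroldinger and Halter-Koch \cite{GHK}. If it is infinite and every class contains a prime divisor, then every conceivable set of lengths occurs, by a theorem of Kainrath \cite{Kainrath}.

Rings of integer-valued polynomials are a second source of such unrestricted behaviour. For a domain $D$ with quotient field $K$ and a subset $S\subseteq D$, let
\[\Int(S,D)=\{f\in K[X]\mid f(S)\subseteq D\},\qquad \Int(D)=\Int(D,D).\]
A domain has a \textit{full system of multisets of lengths} if, for every $k\ge1$ and all integers $1<n_1\le\ldots\le n_k$, one of its elements has exactly $k$ essentially different factorizations into irreducibles, of lengths $n_1,\ldots,n_k$. It has a \textit{full system of sets of lengths} if every finite non-empty set of integers $>1$ is the set of lengths of some element.

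Frisch \cite{Frisch} proved that $\Int(\Z)$ has a full system of multisets of lengths, and Frisch, Nakato and Rissner \cite{FNR} extended this to Dedekind domains with infinitely many maximal ideals, all of finite index. In response to \cite[Problem 39]{open}, Fadinger, Frisch and Windisch \cite{FFW} proved it for discrete valuation domains with finite residue field whose quotient field carries a suitable second valuation. Fadinger and Windisch \cite{FW} removed the second valuation and covered all Krull domains having a prime element with finite residue field. Recently, Kansiime, Luambano, Nakato, Nalule and Ndayikunda \cite{KLNNN} treated $\Int(M,D)$ for a maximal ideal $M$ of a principal ideal domain with infinite spectrum and finite residue fields. They point out that the following is open even for $D=\Z$.

\begin{problem*}
Characterize the pairs $S\subseteq D$ for which $\Int(S,D)$ has a full system of (multi)sets of lengths.
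\end{problem*}

Our first result solves this for Krull domains. Let $|S|\ge2$, let $P$ be a height-one prime with valuation $\val_P$, and let $d_P=\min\{\val_P(a-b)\mid a,b\in S\}$. The \textit{$P$-classes} of $S$ are the classes of the equivalence relation $\val_P(a-b)>d_P$. If $P$ has finite index, there are only finitely many of them.

\begin{theorem}\label{thm:Krull}
Let $D$ be a Krull domain with divisor class group $G$, and let $S\subseteq D$ have at least two elements.
\begin{itemize}
\item[(1)] If $S$ has only finitely many $P$-classes for some height-one prime $P$, then $\Int(S,D)$ has a full system of multisets of lengths.
\item[(2)] Suppose there is no such $P$. Then $\Int(S,D)$ has a full system of sets of lengths if and only if $G$ is infinite. It has a full system of multisets of lengths if and only if $G$ is infinite and is not a $2$-group for which $2G$ is finite.
\end{itemize}
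\end{theorem}

Part (1) contains all five theorems on integer-valued polynomials quoted above. Two special cases take a simple form.

\begin{corollary*}\leavevmode
\begin{itemize}
\item[(1)] For $S\subseteq\Z$, the ring $\Int(S,\Z)$ has a full system of (multi)sets of lengths if and only if $|S|\ge2$.
\item[(2)] Let $D$ be a unique factorization domain, for instance any discrete valuation domain, and let $S\subseteq D$ with $|S|\ge2$. Then either $\Int(S,D)=D[(X-a)/\delta]$ for some $a,\delta\in D$, or $\Int(S,D)$ has a full system of multisets of lengths.
\end{itemize}
\end{corollary*}

Our second result settles the problem for sets of lengths in $\Int(D)$, where $D$ is any Noetherian domain. Its integral closure $\oD$ need not be a finite $D$-module.

\begin{theorem}\label{thm:Noether}
Let $D$ be a Noetherian domain and consider the following conditions.
\begin{itemize}
\item[(i)] Every height-one prime of $\oD$ has infinite index.
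\item[(ii)] The divisor class group of $\oD$ is finite.
\item[(iii)] Either the set $\oD/D$ is finite, or $D$ is a Henselian local ring whose maximal ideal $\fm$ is also a maximal ideal of $\oD$, with $\oD/\fm$ purely inseparable over $D/\fm$.
\end{itemize}
If all three hold, then $\{2,n\}$ is a set of lengths in $\Int(D)$ for only finitely many $n$. In every other case, $\Int(D)$ has a full system of sets of lengths.

Moreover, if (i) fails, then $\Int(S,D)$ has a full system of multisets of lengths for every $S\subseteq D$ with $|S|\ge2$. If (iii) fails and $2\in D^\times$, then $\Int(D)$ has a full system of multisets of lengths.
\end{theorem}

In particular, $\Int(D)\ne D[X]$ does not suffice for a full system. The ring $D=\Z[2Y,Y^2,Y^3]$ has index $2$ in $\Z[Y]$ and satisfies (i)--(iii), although $Y(X^2-X)\in\Int(D)\setminus D[X]$. The second alternative in (iii) also occurs. If $\Bbbk\subseteq\Bbbk'$ is a finite extension of infinite fields and $D=\Bbbk+Y\Bbbk'[[Y]]$, then $\Int(D)$ has a full system of sets of lengths exactly when the extension is not purely inseparable.

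We take from \cite{FFW} the idea of encoding $k$ factorizations by the hyperplanes of a $k$-dimensional grid, and from \cite{FW} the use of Newton polygons with one array of weights for each residue class. Section~\ref{sec:glue} constructs the irreducible polynomials, Section~\ref{sec:comb} contains the combinatorics, and the last two sections prove the theorems.

\section{Preliminaries}

Throughout, $D$ is a domain with quotient field $K$ and integral closure $\oD$.

\medskip
\textbf{Factorizations.} Two factorizations of an element into irreducibles are \textit{essentially the same} if they agree up to order and associates. The \textit{length} of a factorization is its number of factors. The lengths of the essentially different factorizations of an element form its \textit{multiset of lengths}, and the underlying set is its \textit{set of lengths}. We use the same terms in commutative cancellative monoids.

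\medskip
\textbf{Valuations.} Discrete valuations take their values in $\Z$. We use the criterion of Dumas, see \cite[Remark 3.1]{FW}. Let $\val$ be a discrete valuation on $K$ and let $F=\sum c_iX^i$ have degree $n\ge1$, with $c_0\ne0$. If $\val(c_n)-\val(c_0)$ is coprime to $n$ and all points $(i,\val(c_i))$ lie on or above the segment from $(0,\val(c_0))$ to $(n,\val(c_n))$, then $F$ is irreducible over $K$.

\medskip
\textbf{Krull domains.} Let $D$ be a Krull domain. We write $\val_Q$ for the normalized valuation of a height-one prime $Q$, and $\Cl(D)$ for the divisor class group. By the Approximation Theorem, there are elements of $K^\times$ with prescribed values $\val_Q$ at finitely many $Q$ and non-negative values at all others \cite[Chapter VII, \S1]{Bourbaki}. The ring $D[X]$ is a Krull domain with the same class group. Any $|G|$ elements of a finite abelian group $G$ include a non-empty subfamily with sum zero. Hence an irreducible element of $D$ has at most $|\Cl(D)|$ prime divisors, counted with multiplicity.

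\medskip
\textbf{Noetherian domains.} Let $D$ be Noetherian. By the Mori--Nagata theorem \cite[(33.10)]{Nagata}, $\oD$ is a Krull domain, only finitely many of its primes lie over a given prime of $D$, and the residue field extensions are finite. Every non-zero prime of $D$ is the center of a discrete valuation on $K$ that is non-negative on $D$ \cite[Tag 00PH]{Stacks}. We also need one result from the theory of C-monoids.

\begin{fact}\label{fact:C}
\cite[Theorems 2.11.9, 3.3.4 and 1.6.3]{GHK} Let $R$ be a Noetherian domain such that $\Cl(\oR)$ is finite and $R$ contains a non-zero ideal of $\oR$ of finite index in $\oR$. Then the differences between consecutive elements of sets of lengths in $R$ are bounded.
\end{fact}

\textbf{Henselian rings.} A local ring is \textit{Henselian} if every simple root of the reduction of a monic polynomial lifts to a root. In that case, if the reduction of any polynomial is a product of two coprime factors, the first of them monic, then this decomposition lifts, with monic first factor. A domain that is finite over a Henselian local ring is local and Henselian. See \cite[Tags 04GG and 04GH]{Stacks}.

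\medskip
\textbf{Integer-valued polynomials.} If $S\ne\emptyset$, the units of $\Int(S,D)$ are those of $D$. If $P$ is a prime of infinite index, then $\Int(D)\subseteq D_P[X]$, by Lagrange interpolation. We repeatedly use the following observation. Suppose that $0\in S$ and that $H\in\Int(S,D)$ is a product of polynomials that are irreducible over $K$ and have constant term $1$. Then every divisor of $H$ in $\Int(S,D)$ has its constant term in $D^\times$, and is therefore a unit of $D$ times a subproduct.

\section{Glueing of polynomials}\label{sec:glue}

In this section, irreducibility refers to the polynomial ring over the quotient field. We first construct irreducible polynomials with prescribed valuations on $S$, and then irreducible polynomials with prescribed reductions.

\begin{notation}
Let $\val$ be a discrete valuation on $K$ that is non-negative on $D$, let $|S|\ge2$, and put $d=\min\{\val(a-b)\mid a,b\in S\}$. Suppose that the relation $\val(a-b)>d$ divides $S$ into finitely many classes $S_1,\ldots,S_q$. Note that $q\ge2$. Let $m\ge1$. A polynomial $F\in K[X]$ has \textit{type} $(j,m)$, where $2\le j\le q$, if $\val(F(a))$ equals $m$ on $S_j$ and $0$ on $S\setminus S_j$. It has \textit{type} $(1,m)$ if $\val(F(a))$ equals $0$ on $S_1$ and $-m$ on $S\setminus S_1$.
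\end{notation}

\begin{lemma}\label{lem:glueKrull}
Let $D$ be a Krull domain, let $S$ have finitely many $P$-classes, and let $\val=\val_P$. For every finite list of types there are irreducible $F_1,\ldots,F_r\in K[X]$ of these types such that
\begin{itemize}
\item[(a)] $F_1,\ldots,F_r\in D_Q[X]$ for every height-one prime $Q\ne P$,
\item[(b)] for every height-one prime $Q$ there is $a\in S$ with $\val_Q(F_\nu(a))=0$ for all $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $a_j\in S_j$ for each $j$. We construct the polynomials one after another. Let the next type be $(j,m)$. Put $\sigma=m$ if $j=1$, and $\sigma=0$ otherwise. Choose a prime number $n>m$ such that
\[\Delta=(a_1-a_j)^n-(a_2-a_j)^n\ne0.\]
Since $a_1\ne a_2$, this excludes at most one prime. Let $\Sigma$ be the finite set of height-one primes $Q\ne P$ at which $\Delta$, or the value of an earlier polynomial at $a_1$ or $a_2$, has positive valuation. Choose first $\beta$ and then $\alpha$ in $K^\times$, both integral at all $Q\ne P$, such that
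\begin{align*}
\val(\beta)&=m-\sigma, & \val_Q(\beta)&=0\quad\text{for }Q\in\Sigma,\\
\val(\alpha)&=-nd-\sigma, & \val_Q(\alpha)&=1\quad\text{for }Q\in\Sigma,
\end{align*}
and $\val_Q(\alpha)=0$ for all $Q\ne P$ with $\val_Q(\beta)>0$. Let $F=\alpha(X-a_j)^n+\beta$. It is irreducible by the criterion of Dumas, since $m+nd$ is coprime to $n$. The valuation of $\alpha(a-a_j)^n$ is at least $n-\sigma$ on $S_j$ and equals $-\sigma$ on $S\setminus S_j$. So $F$ has type $(j,m)$, and (a) is clear.

For $Q=P$, (b) holds with $a=a_1$. Let $Q\ne P$. If no polynomial has positive $Q$-adic valuation at $a_1$ or $a_2$, we are done. Otherwise let $F$ be the first one that does. At any stage where $Q\in\Sigma$, the new polynomial maps $D$ into $D_Q^\times$. This applies to all polynomials after $F$, and it shows that $Q\notin\Sigma$ at the stage of $F$. If both $F(a_1)$ and $F(a_2)$ had positive valuation, so would their difference $\alpha\Delta$, hence $\alpha$, and hence $\beta$. This contradicts the choice of $\alpha$. Thus (b) holds with $a=a_1$ or $a=a_2$.
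\end{proof}

If $D$ is not integrally closed, membership in $D$ is not decided by valuations. We therefore control the values modulo a conductor as well.

\begin{lemma}\label{lem:glueNoether}
Let $D$ be Noetherian, let $P$ be a height-one prime of $\oD$ of finite index, and let $\val=\val_P$. Let $S\subseteq D$ with $|S|\ge2$ and $0\in S_1$. There are a positive integer $h$ and, for every type $(j,m)$ with $m>h$ and $m\equiv1\bmod h$, an irreducible $F_{j,m}\in1+XK[X]$ of this type, with the following property. Every product $F$ of such polynomials with $\val(F(a))=0$ for all $a\in S$ lies in $\Int(S,D)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: approximation.} The ideal $P$ is maximal, and $P\subsetneq PP^{-1}$. So $P$ is invertible and hence finitely generated. Let $D_0$ be obtained by adjoining finitely many generators of $P$ to $D$, and choose $0\ne\kappa\in D$ with $\kappa D_0\subseteq D$. Only the prime $P$ of $\oD$ lies over $P_0=P\cap D_0$. Therefore $A_0=(D_0)_{P_0}$ has integral closure $W=\oD_P$ and is one-dimensional. Let $T$ be the intersection of the localizations of $D_0$ at its other maximal ideals, with $T=K$ if there are none. Then $T\cap A_0=D_0$.

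We claim that $K=T+\lambda A_0$ for every $\lambda\in K^\times$. We may assume $\lambda\in D_0$. Let $y=\alpha/\beta$ with $\alpha,\beta\in D_0$, and choose $l\ge1$ with $P_0^l\subseteq\beta\lambda A_0$. The ideal $\{s\in D_0\mid sP_0^l\subseteq\beta\lambda D_0\}$ is not contained in $P_0$, so it contains some $s\equiv1\bmod P_0^l$. Then $syP_0^l\subseteq D_0$, whence $sy\in T$, and $(1-s)y\in\lambda A_0$. This proves the claim. Multiplying by $\kappa$, we obtain
\begin{equation}\label{eq:dense}
K=\kappa T+\lambda A_0\qquad\text{for all }\lambda\in K^\times.
\end{equation}

\textbf{Step 2: a local model.} Let $\pi$ be a prime element of $W$, choose $\delta\in S$ with $\val(\delta)=d$, and choose $r_j\in\delta^{-1}S_j$. Let $A\subseteq W$ be generated over $A_0$ by $\pi$, the $r_j$, and all $(z-r_j)/\pi$ with $z\in\delta^{-1}S_j$ and $1\le j\le q$. The last elements lie in the Noetherian module $(\delta\pi)^{-1}A_0$, so $A$ is finite over $A_0$. It is a one-dimensional local Noetherian domain with finite residue field, and $A^\times=A\cap W^\times$. As $\kappa A_0$ contains a non-zero ideal of $A$, we have $\pi^NA\subseteq\kappa A_0$ for some $N\ge1$. Let $U$ be the group $1+\pi^NA$, and let $h>N$ be a multiple of the order of the finite group $(A/\pi^NA)^\times$.

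Given $(j,m)$ as in the statement, let $n\ge m+N$ be a power of $h$, and put $E(Z)=(Z-r_j)^n+\pi^m$. If $a\in S_j$, then $a/\delta-r_j\in\pi A$, so $E(a/\delta)\in\pi^mU$. If $a\in S\setminus S_j$, then $a/\delta-r_j\in A^\times$, so $E(a/\delta)\in U$. In particular, $E(X/\delta)/E(0)$ has type $(j,m)$.

\textbf{Step 3: the polynomials.} By \eqref{eq:dense}, there is $F_{j,m}\in1+\kappa XT[X]$ of degree at most $n$ with
\[F_{j,m}-E(X/\delta)/E(0)\in\pi^{m+N}A_0[X].\]
It has type $(j,m)$, and each of its values on $S$ is a power of $\pi$ times an element of $U$. Moreover, $F_{j,m}(\delta(Z+r_j))$ is congruent to $(Z^n+\pi^m)/E(0)$ modulo $\pi^{m+N}W[Z]$. Since $\gcd(m,n)=1$, the criterion of Dumas shows that $F_{j,m}$ is irreducible. Finally, a product $F$ as in the statement maps $S$ into
\[U\cap(1+\kappa T)\subseteq1+\kappa(A_0\cap T)=1+\kappa D_0\subseteq D.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:tail}
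Let $\fn$ be a prime of a Noetherian domain, let $0\ne b\in\fn$, and let $f\in1+X\fn[X]$. Then $f+bX^n$ is irreducible for all sufficiently large prime numbers $n$.
\end{lemma}

\begin{proof}
Let $\val$ be a discrete valuation with center $\fn$, and let $n>\val(b)(1+\deg f)$ be prime. For $1\le i\le\deg f$, the $i$-th coefficient has valuation at least $1>i\val(b)/n$. So the criterion of Dumas applies.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $T$ be an integrally closed local Noetherian domain with quotient field $K$, maximal ideal $\fm\ne0$ and residue field $\Bbbk'$.
\begin{itemize}
\item[(a)] If $T$ is not Henselian, then every $f\in1+X\Bbbk'[X]$ having a simple root is the reduction of infinitely many irreducible $F\in1+XT[X]$.
\item[(b)] Let $T$ be Henselian, and let $\psi\in\Bbbk'[X]$ be monic, irreducible and separable. There is $h\ge1$ such that $\psi^m$ is the reduction of a monic irreducible polynomial in $T[X]$ for every positive $m\equiv1\bmod h$.
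\end{itemize}
\end{lemma}

\begin{proof}
Fix $0\ne b\in\fm$. Monic factors over $K$ of monic polynomials over $T$ have their coefficients in $T$.

(a) There is a monic $\varphi\in T[Z]$ whose reduction has a simple root that does not lift. Passing to a factor, we may assume that $\varphi$ is irreducible, necessarily of degree at least $2$. Then $E=T[Z]/(\varphi)$ is a Noetherian domain, free over $T$, and $E/\fm E=\Bbbk'\times B$ with $B\ne0$. Lift the pair $(f,1)$ to $1+XE[X]$ and add $bX^n$. By Lemma~\ref{lem:tail}, applied to a maximal ideal containing the kernel of $E\to B$, the resulting polynomial $\Phi$ is irreducible over the quotient field of $E$ for all large primes $n$.

The norm of $\Phi$ lies in $1+XT[X]$ and reduces to $f$. As $\Phi$ divides some irreducible $F\in1+XK[X]$, this norm is a power $F^r$. Since $T[X]$ is integrally closed, $F\in T[X]$, and the simple root of $f$ forces $r=1$. Different $n$ give different degrees.

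(b) Let $\Psi$ be a monic lift of $\psi$. It is irreducible. Let $\val$ be a discrete valuation with center $\fm$ and put $h=\val(b)\deg\psi$. Let $m\equiv1\bmod h$, and let $\gamma$ be a root of $\Psi^m+b$. Then $\Psi(\gamma)$ is a root of the irreducible polynomial $Z^m+b$. The ring $T[\gamma]$ is local and Henselian, and the residue of $\gamma$ is a simple root of $\psi$. So $\Psi$ has a root in $T[\gamma]$. Hence $[K(\gamma):K]$ is divisible by the coprime numbers $m$ and $\deg\psi$, and $\Psi^m+b$ is irreducible.
\end{proof}

\section{Combinatorial toolbox}\label{sec:comb}

\begin{notation}
From now on, $\bn$ denotes a multiset of integers $1<n_1\le\ldots\le n_k$ with $k\ge1$. Write $[n]=\{1,\ldots,n\}$ and $\Gamma=[n_1]\times\ldots\times[n_k]$. A \textit{hyperplane} of $\Gamma$ is obtained by fixing one coordinate. A \textit{slab} is a possibly empty union of parallel hyperplanes.
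\end{notation}

The hyperplanes are the minimal non-empty slabs. Non-parallel hyperplanes meet, so $\Gamma$ has exactly $k$ partitions into hyperplanes, with $n_1,\ldots,n_k$ parts. The next two lemmas are variants of results in \cite[Section 4]{FFW} and \cite[Section 4]{FW}. We include short proofs.

\begin{lemma}\label{lem:slabs}
Let $G=\Z$, or $G=(\Z/d\Z)^{|\Gamma|}$ with $d\ge3$. There are $w_i\in G$, for $i\in\Gamma$, such that $\sum_{i\in I}w_i=0$ if and only if $I\subseteq\Gamma$ is a slab.
\end{lemma}

\begin{proof}
Let $A=\Q$ or $A=\Z/d\Z$, respectively, and let $V\subseteq A^\Gamma$ be spanned by the indicator functions of the hyperplanes. Suppose that the indicator function of $I$ lies in $V$. Then it has the form $\varphi_1(x_1)+\ldots+\varphi_k(x_k)$. If two of the $\varphi_l$ were non-constant, there would be $y\in A$ and non-zero $\alpha,\beta\in A$ with $y,y+\alpha,y+\beta,y+\alpha+\beta\in\{0,1\}$. This forces $\alpha=\beta=\pm1$ and $\alpha+\beta=0$, contrary to $2\ne0$. So $V$ contains the indicator function of $I$ exactly when $I$ is a slab.

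If $A=\Q$, take the coefficients of an integral linear form that vanishes on $V$ but on none of the finitely many indicator functions outside $V$. If $A=\Z/d\Z$, embed $A^\Gamma/V$ into $G$ and take the images of the standard basis vectors.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $q\ge2$ and $h\ge1$. There are integers $m_{ij}>h$, for $i\in\Gamma$ and $j\in[q]$, all congruent to $1$ modulo $h$ and pairwise distinct for each fixed $j$, with the following property. For $I_1,\ldots,I_q\subseteq\Gamma$, the $q$ sums $s_j=\sum_{i\in I_j}m_{ij}$ are equal if and only if $I_1=\ldots=I_q$ and this set is a slab.
\end{lemma}

\begin{proof}
Take $w_i\in\Z$ from Lemma~\ref{lem:slabs}, a bijection $\nu\colon\Gamma\to[|\Gamma|]$, and an integer $C>2(|\Gamma|+\sum|w_i|)$. Put
\[m_{i1}=1+hC2^{\nu(i)}+hw_i,\qquad m_{ij}=1+hC2^{\nu(i)}\quad(j\ge2).\]
Then $s_j$ differs from $hC\sum_{i\in I_j}2^{\nu(i)}$ by less than $hC/2$. So equal sums require equal sets. If all $I_j$ equal $I$, the sums are equal exactly when $\sum_{i\in I}w_i=0$. The other assertions are clear.
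\end{proof}

\begin{notation}\label{not:realize}
For a finite family $(g_i)_{i\in I}$ in an abelian group $G$, consider the monoid $\{x\in\N_0^I\mid\sum x_ig_i=0\}$ of \textit{zero-sum vectors}. We say that $G$ \textit{realizes} a multiset or a set if it is the multiset or the set of lengths, respectively, of an element $u$ of such a monoid.
\end{notation}

The following is due to Kainrath \cite{Kainrath} for infinite groups, and to Geroldinger, Schmid and Zhong \cite[Theorem 3.7]{GSZ} for finite ones.

\begin{fact}\label{fact:sets}
Let $L$ be a finite non-empty set of integers $>1$. Every infinite abelian group and every sufficiently large finite abelian group realizes $L$, with $u=(1,\ldots,1)$.
\end{fact}

Kainrath also prescribes exact multiplicities when $2G$ is infinite. The next lemma recovers this, and the two after it decide the remaining case.

\begin{lemma}\label{lem:2G}
If $2G$ is infinite, or sufficiently large in terms of $\bn$, then $G$ realizes $\bn$.
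\end{lemma}

\begin{proof}
It suffices to find a family in $G$, indexed by $\Gamma$, whose zero-sum subsets are the slabs. Take $w_i\in\Z$ from Lemma~\ref{lem:slabs} and let $w=\sum|w_i|$. If some $g\in G$ has order $>w$, possibly infinite, use the family $(w_ig)$. Otherwise $G$ is a direct sum of cyclic groups of order at most $w$. If $2G$ is large enough, some order $d\ge3$ occurs at least $|\Gamma|$ times, and Lemma~\ref{lem:slabs} applies again.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $p$ be an odd prime. Then $(\Z/2\Z)^r\oplus\Z/p\Z$ realizes $\bn$ for some $r$.
\end{lemma}

\begin{proof}
For $k=1$, take the single element $0$ and $u=n_1$. Let $k\ge2$, and let $\Lambda$ be an $\F_2$-vector space with basis $e_1,\ldots,e_{k-1},e$. Let $\Omega$ be the set of linear forms $\chi$ on $\Lambda$ with $\chi(e)=1$, and put $\Omega(\lambda)=\{\chi\in\Omega\mid\chi(\lambda)=1\}$. The set $\Omega(\lambda)$ determines $\lambda$, its complement is $\Omega(\lambda+e)$, and it has $|\Omega|/2$ elements unless $\lambda\in\{0,e\}$.

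Let $\Lambda_0=\{0,e\}\cup\{e_j,e_j+e\mid j<k\}$. Choose $s\colon\Lambda\to\Z/p\Z$ with zero set $\Lambda_0$ and $s(\lambda+e)=-s(\lambda)$. As $p$ is odd, Fourier expansion gives $s(\lambda)=\sum_{\chi\in\Omega}c_\chi(-1)^{\chi(\lambda)}$ with $c_\chi\in\Z/p\Z$. Since $s(0)=0$, we get $s(\lambda)=-2\sum_{\chi\in\Omega(\lambda)}c_\chi$. So the last sum vanishes exactly for $\lambda\in\Lambda_0$.

For $l\in[n_k-1]$, put $c_l=0$ and define a linear form $\chi_l$ by $\chi_l(e)=0$ and
\[\chi_l(e_j)=1\iff l\ge n_j-1.\]
Let $I$ be the disjoint union of $\Omega$ and $[n_k-1]$, with standard basis vectors $\varepsilon_i$ for $i\in I$. Let $x(\lambda)\in\{0,1\}^I$ have the entries $\chi(\lambda)$ and $\chi_l(\lambda)$. Modulo $2$, the $x(\lambda)$ form a subspace $V$ of $\F_2^I$. Put
\[g_i=(\varepsilon_i+V,\ c_i)\in\F_2^I/V\oplus\Z/p\Z,\qquad u=x(e)+\sum_{l=1}^{n_k-1}2\varepsilon_l.\]
A vector $x\le u$ is zero-sum if and only if it is the sum of some $x(\lambda)$ with $\lambda\in\Lambda_0$ and some of the $2\varepsilon_l$. The $x(\lambda)$ with $\lambda\in\Lambda_0\setminus\{0\}$ are pairwise incomparable. For $\lambda\ne e$ this is seen on $\Omega$, and $x(e)$ is the only one of them that vanishes at $l=n_k-1$. So these vectors and the $2\varepsilon_l$ are the irreducible divisors of $u$.

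In a factorization of $u$, the sets $\Omega(\lambda)$ that occur partition $\Omega$. Hence the factorizations are the one defining $u$, of length $n_k$, and
\[u=x(e_j)+x(e_j+e)+\sum_{l=1}^{n_j-2}2\varepsilon_l\qquad(j<k),\]
of length $n_j$.
\end{proof}

The group ring argument below is modelled on Olson's \cite{Olson}.

\begin{lemma}\label{lem:twogroups}
Let $G$ be a $2$-group with $|2G|\le g<\infty$, and let $k>2^{16g+2}$ be even. Then $G$ does not realize the multiset consisting of $k$ copies of $2$.
\end{lemma}

\begin{proof}
Suppose that $(g_i)_{i\in I}$ and $u$ realize it. We may assume that all $u_i\ge1$ and that the $g_i$ generate $G$. Write $G=(\Z/2\Z)^t\oplus\bigoplus_j\Z/d_j\Z$ with $d_j\ge4$. From $\prod(d_j/2)\le g$ we get $\sum d_j\le2g$.

Every zero-sum vector $x\le u$ other than $0$ and $u$ is irreducible. So the number $z$ of zero-sum vectors $x\le u$ is $2k+1$ or $2k+2$, and $4\nmid z$. Any $g$ elements of $2G$ include a non-empty zero-sum subfamily, and $u$ has no factorization of length $\ge3$. Hence $\sum\lfloor u_i/2\rfloor<3g$. Thus $I'=\{i\mid u_i\ge2\}$ satisfies $|I'|<3g$ and $\sum_{i\in I'}u_i<9g$.

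Assume that $|I\setminus I'|\ge t+4g+2$. In the group ring $\Z[G]$, with basis $(X^a)_{a\in G}$, the number $z$ is the coefficient of $X^0$ in
\[\prod_{i\in I}\bigl(1+X^{g_i}+\ldots+X^{u_ig_i}\bigr),\]
which is a multiple of $\Pi=\prod_{i\in I\setminus I'}(1+X^{g_i})$. Each factor of $\Pi$ lies in the ideal generated by $2$ and the elements $y=X^a-1$, where $a$ runs through generators of the cyclic summands. We have $y^2=-2y$ for a summand of order $2$, and $y^{d_j}\in2\Z[G]$ for a summand of order $d_j$.

Consider a product of $t+4g+2$ of these ideal generators. Either some $y$ of the second kind occurs at least $2d_j$ times, or at least $t+2$ factors are equal to $2$ or to one of the $t$ elements of the first kind. In both cases the product lies in $4\Z[G]$. Hence $\Pi\in4\Z[G]$, contradicting $4\nmid z$.

Therefore $|I|<t+7g+2$, and the kernel of the surjection $\F_2^I\to G/2G$ has dimension less than $7g+2$. A zero-sum vector $x\le u$ is determined by its residue in this kernel and its restriction to $I'$. So $z\le2^{7g+2}2^{9g}<k$, a contradiction.
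\end{proof}

\begin{proposition}\label{prop:groups}
An abelian group $G$ realizes every finite non-empty set of integers $>1$ if and only if it is infinite. It realizes every $\bn$ if and only if it is infinite and is not a $2$-group for which $2G$ is finite.
\end{proposition}

\begin{proof}
If $G$ is finite, a sum of two irreducible zero-sum vectors has coordinate sum at most $2|G|$. So $\{2,n\}$ is not realized for $n>2|G|$. Let $G$ be infinite. By Fact~\ref{fact:sets} and Lemmas~\ref{lem:2G} and~\ref{lem:twogroups}, it remains to realize $\bn$ when $2G$ is finite and $G$ is not a $2$-group. Then $G$ is a torsion group with infinitely many elements of order $2$ and an element of odd prime order, so Lemma~\ref{lem:odd} applies.
\end{proof}

\section{Sets of lengths of integer-valued polynomials over a Krull domain}

The first two lemmas hold for any domain $D$ and any non-empty $S\subseteq D$.

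\begin{lemma}\label{lem:criterion}
Let $\Phi_i\in K[X]$, for $i\in\Gamma$, be non-constant and pairwise coprime, and put $\Phi_I=\prod_{i\in I}\Phi_i$. Suppose that $\Phi_I\in\Int(S,D)$ for every slab $I$, and that every divisor of $H=\Phi_\Gamma$ in $\Int(S,D)$ is associated to $\Phi_I$ for some slab $I$. Then $H$ has multiset of lengths $\bn$.
\end{lemma}

\begin{proof}
The decompositions of $\Phi_I$ into non-units correspond to the partitions of the slab $I$ into non-empty slabs. So the factorizations of $H$ correspond to the partitions of $\Gamma$ into hyperplanes.
\end{proof}

\begin{lemma}\label{lem:types}
Let $\val$ and $S_1,\ldots,S_q$ be as in Section~\ref{sec:glue}, and let $m_{ij}$ be as in Lemma~\ref{lem:weights}. Let $F_{ij}$ be irreducible over $K$ and of type $(j,m_{ij})$, and put $H=\prod_{i,j}F_{ij}$. Suppose that
\begin{itemize}
\item[(a)] every subproduct whose values on $S$ have valuation $0$ lies in $\Int(S,D)$,
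\item[(b)] every divisor of $H$ in $\Int(S,D)$ is a unit of $D$ times a subproduct.
\end{itemize}
Then $H$ has multiset of lengths $\bn$ in $\Int(S,D)$.
\end{lemma}

\begin{proof}
The $F_{ij}$ have distinct types and valuation $0$ on $S_1$, so they are pairwise non-associated over $K$. On $S_l$, the subproduct $\prod_j\prod_{i\in I_j}F_{ij}$ has valuation $s_l-s_1$, in the notation of Lemma~\ref{lem:weights}. Hence it has valuation $0$ on $S$ exactly when $I_1=\ldots=I_q$ is a slab. In particular $H$, and with it every divisor of $H$, has valuation $0$ on $S$. Now apply Lemma~\ref{lem:criterion} with $\Phi_i=\prod_jF_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Krull}]
(1) Take $m_{ij}$ from Lemma~\ref{lem:weights} with $h=1$, and $F_{ij}$ of type $(j,m_{ij})$ from Lemma~\ref{lem:glueKrull}. Condition (a) of Lemma~\ref{lem:types} follows from Lemma~\ref{lem:glueKrull}(a). A divisor $f$ of $H$ is a subproduct times some $c\in K^\times$. Given a height-one prime $Q$, take $a$ as in Lemma~\ref{lem:glueKrull}(b). Then $\val_Q(H(a))=0$, so $\val_Q(c)=\val_Q(f(a))=0$. Hence $c\in D^\times$, and Lemma~\ref{lem:types} applies.

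(2) After a translation, assume $0\in S$. For a height-one prime $Q$, put
\[\val_Q^*\Bigl(\sum c_iX^i\Bigr)=\min_i\bigl(\val_Q(c_i)+id_Q\bigr).\]
This is the Gauss valuation with respect to $X/\delta$, where $\val_Q(\delta)=d_Q$. The set $\delta^{-1}S\subseteq D_Q$ meets infinitely many residue classes, so $\min_{a\in S}\val_Q(f(a))=\val_Q^*(f)$. Therefore
\begin{equation}\label{eq:gauss}
\Int(S,D)=\{f\in K[X]\mid\val_Q^*(f)\ge0\text{ for all }Q\}.
\end{equation}
Almost all $d_Q$ vanish. So every $f\ne0$ has a content divisor $\mathsf c(f)=\sum_Q\val_Q^*(f)Q$, and $\mathsf c(fg)=\mathsf c(f)+\mathsf c(g)$.

Attach to each $Q$ its class in $G$, and to each monic irreducible $p\in K[X]$ the class of $-\mathsf c(p)$. A non-zero $f\in\Int(S,D)$ is determined up to units by the multiplicities $x_p$ of its irreducible factors and the numbers $x_Q=\val_Q^*(f)$. By \eqref{eq:gauss}, a non-negative vector $x$ of finite support arises in this way if and only if $\sum x_QQ-\sum x_p\mathsf c(p)$ is principal. Thus the monoid $\Int(S,D)\setminus\{0\}$ is, modulo units, the monoid of zero-sum vectors of this family of classes. In particular, all its sets and multisets of lengths are realized by $G$.

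By Proposition~\ref{prop:groups}, it remains to show that every class is attached to infinitely many $p$ if $G$ is infinite. In that case $D$ has infinitely many height-one primes, since otherwise it would be a principal ideal domain. Let $\fd=\sum e_QQ$ be a divisor and choose $Q'$ with $e_{Q'}=d_{Q'}=0$. Choose $\alpha\in K^\times$ with $\val_{Q'}(\alpha)=1$ and $\val_Q(\alpha)+d_Q\ge e_Q$ for all $Q$. Then choose $\beta$ with $\val_Q(\beta)\ge e_Q$ for all $Q$, with equality wherever the inequality for $\alpha$ is strict. We get $\mathsf c(\alpha X+\beta)=\fd$, so $p=X+\beta/\alpha$ has the class of $-\fd$. As $\val_{Q'}(\beta/\alpha)<0$, varying $Q'$ produces infinitely many such $p$.
\end{proof}

\begin{proof}[Proof of the Corollary]
(1) For $|S|\ge2$, apply Theorem~\ref{thm:Krull}(1). Otherwise the ring is $\Q[X]$ or $\Z+(X-a)\Q[X]$. These are B\'ezout domains, so their irreducible elements are prime.

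(2) If Theorem~\ref{thm:Krull}(1) does not apply, use \eqref{eq:gauss}, with $a\in S$ and with $\delta\in D$ such that $\val_Q(\delta)=d_Q$ for all $Q$.
\end{proof}

\section{Sets of lengths of integer-valued polynomials over a Noetherian domain}

In this section $D$ is Noetherian, and (i)--(iii) are the conditions of Theorem~\ref{thm:Noether}.

\begin{proposition}\label{prop:finiteindex}
If (i) fails, then $\Int(S,D)$ has a full system of multisets of lengths for every $S\subseteq D$ with $|S|\ge2$.
\end{proposition}

\begin{proof}
After a translation, Lemma~\ref{lem:glueNoether} applies. For its integer $h$, take $m_{ij}$ from Lemma~\ref{lem:weights}, and let $F_{ij}=F_{j,m_{ij}}$. Condition (a) of Lemma~\ref{lem:types} holds by construction, and (b) holds because all constant terms are $1$.
\end{proof}

We turn to the failure of (iii). Here the required groups come from the difference between $D$ and $\oD$.

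\begin{notation}
An abelian group $G$ is \textit{represented} if for each $g\in G$ there is an infinite set $\mathcal F_g\subseteq1+XK[X]$ of polynomials irreducible over $K$, such that a product $F_1\cdots F_r$ with $F_\nu\in\mathcal F_{g_\nu}$ lies in $\Int(D)$ if and only if $g_1+\ldots+g_r=0$. For multiplicative groups, $2G$ means the subgroup of squares.

We call $D$ \textit{rich} if $\Int(D)$ has a full system of sets of lengths and, in case $2\in D^\times$, also a full system of multisets of lengths.
\end{notation}

\begin{lemma}\label{lem:represented}
Suppose that for every $N$ there is a represented group $G$, possibly infinite, with $|G|\ge N$, and with $|2G|\ge N$ if $2\in D^\times$. Then $D$ is rich.
\end{lemma}

\begin{proof}
Given $(g_i)$ and $u$ as in Notation~\ref{not:realize}, choose distinct $F_i\in\mathcal F_{g_i}$. Up to units, the divisors of $H=\prod F_i^{u_i}$ are the products $\prod F_i^{x_i}$ for zero-sum vectors $x\le u$. So $H$ and $u$ have the same multiset of lengths. Now use Fact~\ref{fact:sets} and Lemma~\ref{lem:2G}.
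\end{proof}

For rings $A\subseteq B$, put $\mathcal U(B/A)=(1+XB[[X]])/(1+XA[[X]])$. A polynomial has trivial class in this group exactly when it lies in $A[X]$.

\begin{lemma}\label{lem:series}\leavevmode
\begin{itemize}
\item[(a)] If $c\in B\setminus A$, then the classes of $1+cX^j$, for $j\ge1$, are pairwise distinct in $\mathcal U(B/A)$. If $2\in A^\times$, so are their squares.
\item[(b)] If $B$ is finite over $A$, then for every $f\in1+XB[X]$ there is $f'\in1+XB[X]$ with $ff'\in A[X]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $j<l$, the coefficient of $X^j$ in $(1+cX^j)/(1+cX^l)$ is $c$. In the square of this series it is $2c$.

(b) Write $B$ as a quotient of an $A$-algebra that is free of finite rank, and lift $f$ with constant term $1$. The norm of the lift lies in $1+XA[X]$, and is a multiple of the lift by the Cayley--Hamilton theorem.
\end{proof}

We call a prime $P$ of $D$ \textit{non-normal} if $D_P$ is not integrally closed.

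\begin{lemma}\label{lem:infinite}
If $D$ has a non-normal prime $P$ of infinite index and a maximal ideal $M\ne P$, then $D$ is rich.
\end{lemma}

\begin{proof}
Choose $c\in\oD\setminus D_P$ and let $T=D[c]$. By Lemma~\ref{lem:series}, the classes of $1+XT[X]$ form an infinite subgroup $G$ of $\mathcal U(K/D_P)$, and $2G$ is infinite if $2\in D^\times$. We show that $G$ is represented.

Since $T\cap D_P$ is a finite $D$-module and $M\not\subseteq P$, there is $\lambda\in M\setminus P$ with $\lambda(T\cap D_P)\subseteq D$. Choose $0\ne b\in M$ with $bT\subseteq D$. To the class of $f\in1+XT[X]$ assign the polynomials $f(\lambda X)+bX^n$, for large primes $n$. They are irreducible by Lemma~\ref{lem:tail}, applied to a prime of $T$ over $M$.

A product $F$ of such polynomials is congruent modulo $bT[X]\subseteq D[X]$ to $f(\lambda X)$, where $f$ is the product of the corresponding representatives. If $f\in D_P[X]$, then $F\in D[X]$ by the choice of $\lambda$. Conversely, if $F\in\Int(D)\subseteq D_P[X]$, then $f\in D_P[X]$, because $\lambda\in D_P^\times$.
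\end{proof}

\begin{lemma}\label{lem:finite}
If $\oD/D$ is infinite and all non-normal primes have finite index, then $D$ is rich.
\end{lemma}

\begin{proof}
Let $M$ be a non-normal prime and $\mathfrak N$ a prime of $\oD$ over $M$. The ring $D^+=D+\mathfrak N$ has finite index in $\oD$, so $D^+/D$ is infinite.

Let $T$ be any finite $D$-subalgebra of $D^+$, and let $\fn=\mathfrak N\cap T$, so that $T=D+\fn$. The finitely generated module $T/D$ is supported at maximal ideals of finite index, and is thus a finite set. Hence $\ff=(D:T)\cap\fn$ is a non-zero ideal of $T$ of finite index, contained in $M$. Put $A=D/\ff$ and $B=T/\ff$. Then $A=\prod A_\fm$ and $B=\prod B_\fm$, where $\fm$ runs through the maximal ideals of $A$. Choose $0\ne b\in\ff$, and $e\ge1$ such that $a^e$ is idempotent for all $a\in A$. For $y\in1+\fn$ and large primes $n$, the polynomials
\[F_y=1+(y-1)X^e+bX^n\]
are irreducible by Lemma~\ref{lem:tail}. For $a\in D$ we have $\prod F_{y_\nu}(a)\equiv1+(\prod y_\nu-1)a^e$ modulo $\ff$. Consequently,
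\begin{equation}\label{eq:test}
F_{y_1}\cdots F_{y_r}\in\Int(D)\iff y_1\cdots y_r\in D.
\end{equation}
Call a maximal ideal of $D$ \textit{split} if more than one prime of $D^+$ lies over it.

\textbf{Case 1.} There are finitely many split ideals. Then there is $s$, independent of $T$, such that $B$ has at most $s$ more maximal ideals than $A$. Let $G=B^\times/A^\times$. Since $A^\times$ maps onto $(T/\fn)^\times$, every class has a representative in $1+\fn$. By \eqref{eq:test}, $G$ is represented. The proportion of units in a finite ring is $\prod(1-1/q)$, where $q$ runs through the orders of the residue fields. Matching each maximal ideal of $A$ with one of $B$ above it, we get $|G|\ge2^{-s}|T/D|$. This can be made arbitrarily large.

Suppose $2\in D^\times$, and write $G=\prod G_\fm$ with $G_\fm=B_\fm^\times/A_\fm^\times$. If $B_\fm$ is local, then $G_\fm$ has a subgroup of odd order whose quotient is the quotient of the multiplicative groups of the two residue fields. That group is cyclic of order $1$ or at least $4$, so $|2G_\fm|\ge|G_\fm|^{1/2}$. The product of the remaining $G_\fm$ has $2$-rank at most $2s$. Thus $|2G|\ge4^{-s}|G|^{1/2}$. Lemma~\ref{lem:represented} completes this case.

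\textbf{Case 2.} There are infinitely many split ideals. The groups $B^\times/A^\times$ may now be trivial, so we use idempotents. Given $\bn$, consider all pairs $(i,Y)$ such that $i\in\Gamma$ and $Y\subseteq\Gamma\setminus\{i\}$ meets every hyperplane through $i$. Assign to these pairs distinct split ideals other than $M$, and choose $T$ so that at least two primes of $T$ lie over each of them. For such an ideal $\fm$, the ring $B_\fm$ is not local, so it has an idempotent $\eta_\fm\notin A_\fm$.

For $j\in\Gamma$, choose $y_j\in T$ with the following components in $B$. At the ideal $\fm$ assigned to $(i,Y)$, the component is $\eta_\fm$ if $j=i$, it is $0$ if $j\in Y$, and it is $1$ otherwise. All other components are $1$. In particular, $y_j\in1+\fn$.

Now $\prod_{j\in I}y_j\notin D$ if and only if some pair has $i\in I$ and $I\cap Y=\emptyset$. This happens exactly when some $i\in I$ lies on no hyperplane contained in $I$. So, by \eqref{eq:test}, the product $\prod_{j\in I}F_{y_j}$ is integer-valued exactly when $I$ is a union of hyperplanes. Both $I$ and $\Gamma\setminus I$ are such unions if and only if $I$ is a slab. Choose the $F_{y_j}$ of distinct degrees. By Lemma~\ref{lem:criterion}, their product has multiset of lengths $\bn$.
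\end{proof}

\begin{lemma}\label{lem:local}
Let $D$ be local with infinite residue field $\Bbbk$, and let its maximal ideal $\fm$ be its only non-normal prime. If (iii) fails, then $D$ is rich.
\end{lemma}

\begin{proof}
Here $\Int(D)=D[X]$. Let $J$ be the Jacobson radical of $\oD$.

\textbf{Case 1.} $J\ne\fm$. Choose $c\in J\setminus D$, and put $T=D[c]$, $\fn=J\cap T$ and $\ff=(D:T)$. The module $T/D$ has finite length, so $T/\ff$ is Artinian and $\fn$ is nilpotent modulo $\ff$. Hence $1+X\fn[X]$ is a group modulo $\ff[X]$, and its classes form a subgroup $G$ of $\mathcal U(T/D)$. By Lemma~\ref{lem:tail}, the polynomials $f+bX^n$ with $f\in1+X\fn[X]$ and $0\ne b\in\ff$ show that $G$ is represented. Apply Lemmas~\ref{lem:series}(a) and~\ref{lem:represented}.

In the remaining cases $J=\fm$. Then $\oD\subseteq(\fm:\fm)$ is finite over $D$, and $\Bbbk'=\oD/\fm$ is a finite product of fields, different from $\Bbbk$. A polynomial over $\oD$ lies in $D[X]$ if and only if its reduction lies in $\Bbbk[X]$.

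\textbf{Case 2.} $\Bbbk'$ is a product of two non-zero rings. For $m\ge0$, Lemma~\ref{lem:tail} provides infinitely many irreducible polynomials with constant term $1$ and reduction $((1+X)^m,1)$, and likewise for $(1,(1+X)^m)$. Assigning them to $m$ and $-m$, respectively, shows that $\Z$ is represented.

In the last two cases $\Bbbk'$ is a field, so $\oD$ is local. Since $D$ and $\oD$ share their maximal ideal, one is Henselian if and only if the other is.

\textbf{Case 3.} $D$ is not Henselian. By Lemma~\ref{lem:series}, the classes of $1+X\Bbbk'[X]$ form an infinite subgroup $G$ of $\mathcal U(\Bbbk'/\Bbbk)$, with $2G$ infinite if $2\in D^\times$. As $\Bbbk$ is infinite, multiplication by a suitable $1+aX\in\Bbbk[X]$ gives each class a representative with a simple root. So $G$ is represented, by Lemma~\ref{lem:lift}(a).

\textbf{Case 4.} $D$ is Henselian. Since (iii) fails, some element of $\Bbbk'\setminus\Bbbk$ is separable over $\Bbbk$. Its minimal polynomial factors over $\Bbbk'$ as $\psi_1\cdots\psi_q$, with $q\ge2$ distinct monic irreducible separable factors. A product $\prod\psi_j^{s_j}$ lies in $\Bbbk[X]$ exactly when $s_1=\ldots=s_q$. Let $h$ be the product of the integers given by Lemma~\ref{lem:lift}(b) for the $\psi_j$. Take $m_{ij}$ from Lemma~\ref{lem:weights}, and let $F_{ij}$ be a monic irreducible lift of $\psi_j^{m_{ij}}$. Up to units, the divisors of $\prod F_{ij}$ in $D[X]$ are monic, and hence subproducts. So Lemma~\ref{lem:criterion} applies to $\Phi_i=\prod_jF_{ij}$, and every $\bn$ occurs.
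\end{proof}

\begin{proposition}\label{prop:iii}
If (iii) fails, then $D$ is rich.
\end{proposition}

\begin{proof}
The set $\oD/D$ is infinite. Suppose that neither Lemma~\ref{lem:infinite} nor Lemma~\ref{lem:finite} applies. Then $D$ has a non-normal prime of infinite index, and every such prime is the only maximal ideal of $D$. Non-maximal primes have infinite index, so Lemma~\ref{lem:local} applies.
\end{proof}

From now on, assume (i). For every height-one prime $Q$ of $\oD$, the prime $Q\cap D$ then has infinite index, so $\Int(D)\subseteq\oD_Q[X]$. Hence
\begin{equation}\label{eq:integral}
\Int(D)\subseteq\oD[X].
\end{equation}

\begin{proposition}\label{prop:ii}
If (i) and (iii) hold and (ii) fails, then $\Int(D)$ has a full system of sets of lengths.
\end{proposition}

\begin{proof}
The conductor $\ff=(D:\oD)$ lies in no height-one prime of $\oD$. Indeed, if $\oD/D$ is finite, then $\ff$ has finite index and (i) applies. In the other case of (iii), $\ff$ contains $\fm$, which has height at least $2$ in the local ring $\oD$ because $\Cl(\oD)\ne0$.

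Let $L$ be realized by a family $(g_i)_{i\in I}$ in $\Cl(\oD)$ with $u=(1,\ldots,1)$, and let $\fd_i$ be a divisorial ideal in the class $g_i$. There is a linear polynomial $F_i$ with coefficients in $\ff\fd_i$ whose content has the same divisor as $\fd_i$. To see this, take $0\ne\alpha\in\ff\fd_i$, and let $Q_1,\ldots,Q_s$ be the height-one primes at which $\alpha$ has larger valuation than $\fd_i$. Choose $\beta_j\in\ff\fd_i\prod_{l\ne j}Q_l$ with the same valuation as $\fd_i$ at $Q_j$, and put $F_i=\alpha X+\sum\beta_j$.

For every non-empty zero-sum subset $J\subseteq I$, divide $\prod_{i\in J}F_i$ by a constant to obtain a polynomial $H_J$ with trivial content divisor. Then $\varepsilon H_J\in\ff[X]\subseteq\Int(D)$ for all $\varepsilon\in\oD^\times$. So every partition of $J$ into $r$ non-empty zero-sum subsets yields a decomposition of $\varepsilon H_J$ into $r$ non-units.

Conversely, let $\varepsilon H_J=f_1\cdots f_r$ with non-units $f_\nu\in\Int(D)$. By \eqref{eq:integral} and Gauss's lemma, each $f_\nu$ has trivial content divisor. It is non-constant, since $D\cap\oD^\times=D^\times$. Unique factorization in $K[X]$ now gives a partition of $J$ into non-empty zero-sum subsets $J_\nu$ with $f_\nu\in\oD^\times H_{J_\nu}$. Thus $\varepsilon H_J$ is irreducible exactly when $J$ is a minimal non-empty zero-sum subset, and $H_I$ has set of lengths $L$.
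\end{proof}

\begin{proposition}\label{prop:negative}
If (i), (ii) and (iii) hold, then $\{2,n\}$ is a set of lengths in $\Int(D)$ for only finitely many $n$.
\end{proposition}

\begin{proof}
In both cases of (iii), $\oD$ is a finite $D$-module. By \eqref{eq:integral}, $R=\Int(D)$ is Noetherian with integral closure $\oR=\oD[X]$, whose class group has finite order $g$.

Suppose first that $\oD/D$ is finite. Then $\ff=(D:\oD)$ has finite index in $\oD$. The set $\{f\in\oR\mid f(D)\subseteq\ff\}$ is contained in $R$, and it is the kernel of a homomorphism from $\oR$ to the finite ring of maps $D/\ff\to\oD/\ff$. So Fact~\ref{fact:C} applies.

Otherwise, $D$ is Henselian and $\Bbbk'=\oD/\fm$ is a proper finite purely inseparable extension of $\Bbbk=D/\fm$. Then $\Bbbk$ is infinite and $R=D[X]$. The ideal $\fM=\fm[X]$ is prime in $\oR$ and contained in $R$. Let $e$ be a power of the characteristic of $\Bbbk$ such that $a^e\in\Bbbk$ for all $a\in\Bbbk'$. We describe the irreducible elements of $R$.

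\textbf{Claim 1.} An irreducible $f\in R\setminus\fM$ is, up to a unit, a product of at most $e$ prime elements of $\oR$.

Since $D$ is Henselian, we may assume that either $f$ has constant term $1$ and reduction $1$, or $f$ is monic and its reduction is a power of an irreducible polynomial over $\Bbbk$. Normalize the irreducible factors of $f$ over $K$ to have constant term $1$ or to be monic, respectively. They lie in $\oR$ and are prime there. In the first case they all reduce to $1$ and so lie in $R$. Hence there is only one.

In the second case, by pure inseparability, they reduce to powers of a single irreducible $\psi\in\Bbbk'[X]$. If there were more than $e$ of them, a proper non-empty subproduct would reduce to a power of $\psi^e\in\Bbbk[X]$. Being monic, it would divide $f$ in $R$. This proves Claim 1.

\textbf{Claim 2.} Let $f\in\fM$ be irreducible in $R$. No non-unit of $R\setminus\fM$ divides $f$ in $\oR$. Every element of $\fM$ dividing $f$ in $\oR$ is irreducible in $R$. At most $g$ prime divisors of $f$ in $\oR$, counted with multiplicity, are contained in $\fM$.

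Since $\fM$ is a prime of $\oR$ contained in $R$, a non-zero element of $\fM$ is reducible in $R$ if and only if it is a product of two elements of $\fM$, or is divisible in $\oR$ by a non-unit of $R\setminus\fM$. This gives the first two assertions. It also shows that, in a factorization of $f$ in $\oR$, exactly one factor lies in $\fM$. That factor has at most $g$ prime divisors, and the others have none inside $\fM$. This proves Claim 2.

Now let $f_1f_2=u_1\cdots u_n$ be two factorizations in $R$ with $n>2e+2g$. Every non-zero element of $\fM$ has a prime divisor contained in $\fM$. By Claim 2, at most $2g$ of the $u_\nu$ lie in $\fM$, so we may assume $u_1,\ldots,u_{2e+1}\notin\fM$. These are products of prime elements of $\oR$. We can therefore write $u_\nu=u_\nu'u_\nu''$ for $\nu\le2e+1$, where $\prod u_\nu'$ divides $f_1$ and $\prod u_\nu''$ divides $f_2$ in $\oR$.

By Claim 1, $f_1$ and $f_2$ cannot both lie outside $\fM$. Say $f_1\in\fM$. By Claim 2, no $u_\nu''$ is a unit, so Claim 1 forces $f_2\in\fM$ as well. By Claim 2 again,
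\[f_1f_2=u_1\cdot\frac{f_1}{u_1'}\cdot\frac{f_2}{u_1''}\]
is a factorization of length $3$. Hence the set of lengths of $f_1f_2$ is not $\{2,n\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Noether}]
If (i) fails, use Proposition~\ref{prop:finiteindex}. If (iii) fails, use Proposition~\ref{prop:iii}. If both hold, use Proposition~\ref{prop:ii} or Proposition~\ref{prop:negative}, according to whether (ii) fails or holds.
\end{proof}

Theorem~\ref{thm:Noether} is a complete classification for sets of lengths, but not for multisets. The two classifications differ already for integrally closed domains, by Theorem~\ref{thm:Krull}(2). Our arguments leave the following cases open.

\begin{problem}
Let $D\ne\oD$ be a Noetherian domain satisfying (i). Decide when $\Int(D)$ has a full system of multisets of lengths if (iii) holds and (ii) fails, or if (iii) fails and $2\notin D^\times$.
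\end{problem}

\end{document}
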